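\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Comm}{Comm}
\newcommand*{\M}{\mathcal{M}}
\newcommand*{\CG}{\mathcal{C}_{1}^{X}(G)}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[On distortion in bireversible groups]{On distortion in bireversible groups and commensurators: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Francoeur proved that a group generated by a bireversible automaton has no distorted cyclic subgroup.
We give a short proof of this theorem from the definitions, in which one double count replaces the construction of free subsemigroups.
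The proof yields a uniform bound: if the automaton has $m$ states and $g$ has infinite order, then $g^n$ has word length at least $n/\log_2(2m)$.
We also give direct proofs of Francoeur's results on distortion and local finiteness in the commensurator of a group acting on its Cayley graph.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group with a finite generating set, and write $|\cdot|$ for the corresponding word length.
A cyclic subgroup $\langle g\rangle\leq G$ is \emph{undistorted} if it is finite or if there is some $\varepsilon>0$ such that $|g^n|\geq \varepsilon n$ for all $n\geq 1$.
This property does not depend on the generating set.
In a group that is not finitely generated, we call $\langle g\rangle$ undistorted if it is so in each finitely generated subgroup containing $g$.

We are concerned with \emph{bireversible groups}, the groups generated by bireversible Mealy automata (Definition \ref{defn:Automaton}).
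These automata were introduced by Macedo\'{n}ska, Nekrashevych and Sushchansky \cite{MNS} to describe the commensurator of a free group acting on a tree, and Glasner and Mozes \cite{GM} later related them to square complexes.
Klimann \cite{Klimann} showed that a bireversible group with an element of infinite order has exponential growth, and Francoeur and Mitrofanov \cite{FM} showed that it even contains a free subsemigroup of rank two.

In \cite[Theorem D]{Francoeur}, Francoeur proved that bireversible groups have no distorted cyclic subgroups.
His proof needs a refinement of the theorem of \cite{FM} that locates the free subsemigroup inside a prescribed regular language, and this refinement is extracted from the proof in that article.
It also uses the structure of the fundamental group of an automaton \cite{BK}, dual and symmetrised automata, and coverings of graphs.

The purpose of this article is to prove the theorem without any of these tools.
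The constant that we obtain depends only on the number of states, whereas the one produced in \cite{Francoeur} depends on the element.

\begin{introthm}[Theorem \ref{thm:Undistorted}]\label{thm:A}
Let $G$ be generated by a bireversible automaton with $m$ states, and let $|\cdot|$ be the word length with respect to the states.
If $g\in G$ has infinite order, then
\[|g^n|\geq \frac{n}{\log_2(2m)}\qquad\text{for all } n\geq 1.\]
In particular, all cyclic subgroups of $G$ are undistorted.
\end{introthm}

The proof considers the orbit of $g^n$ under the automorphisms of the Cayley graph of $G$ that fix the identity.
A double count, valid in any connected locally finite graph, shows that the size of this orbit is comparable to $s^n$ for some integer $s\geq 1$.
The orbit contains all the sections of $g^n$, so $s=1$ would force $g$ to have finite order.
Hence $s\geq 2$, and the orbit can only fit in the sphere of radius $|g^n|$ if this radius grows linearly.

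The other principal results of \cite{Francoeur} concern commensurators.
Given a Cayley graph $X$ of a finitely generated group $G$, write $\CG$ for the group of those automorphisms of $X$ that fix the vertex $1$ and commensurate $G$.
The next two statements are \cite[Theorem A and Corollary F]{Francoeur}, where they are obtained by lifting automorphisms to a tree and applying \cite{MNS}.
We prove them directly in $\Aut(X)$.

\begin{introthm}[Theorem \ref{thm:Quotients}]\label{thm:B}
Suppose that $\CG$ is not locally finite.
Then $G$ has normal subgroups $N_1\geq N_2\geq\cdots$ such that every $G/N_i$ is infinite and bireversible, and such that $\bigcap_i N_i$ is the largest subgroup of $G$ normalised by $\Comm_{\Aut(X)}(G)$.
\end{introthm}

\begin{introcor}[Corollary \ref{cor:Commensurator}]\label{cor:C}
The group $\CG$ has no distorted cyclic subgroup.
\end{introcor}

Several of our ideas come from earlier work.
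Bounding $|g^n|$ by placing an exponentially large orbit in a ball is the last step of Francoeur's proof.
The closest precedent for our count is Klimann's proof of exponential growth \cite{Klimann}.
She analyses the connected components of the powers of an automaton and their Nerode classes, compares two eventually constant ratios, and notes that their equality forces finite order.
Proposition \ref{prop:Orbits} replaces that analysis.

The proposition itself is an elementary form of known facts about Willis's scale function \cite{Willis}: by M\"{o}ller's formula \cite[Theorem 7.7]{Moller}, the integer $s$ is a value of the scale.
The choice of a tuple in its proof corresponds to the first step of Willis's tidying procedure, and the directed graph and the ratio of valencies come from M\"{o}ller's approach (see also \cite{BT}, and \cite{AE} for the stabilisation of in-valencies).
Since we only need the sizes of orbits, we can omit the construction of tidy subgroups and all topology.
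Finally, it is reported in \cite{Francoeur} that Caprace and Le Boudec have an unpublished proof of Corollary \ref{cor:C}.
We have not seen it and cannot compare it with ours.
No result from the articles above is used in our proofs.

\subsection*{Organisation of the article}

Section \ref{sec:Preliminaries} fixes the notation and proves two basic facts about sections.
Section \ref{sec:Distortion} contains the double count and the proof of Theorem \ref{thm:A}.
Theorem \ref{thm:B} and Corollary \ref{cor:C} are proved in Section \ref{sec:Commensurators}.

\section{Preliminaries}\label{sec:Preliminaries}

All actions are on the left.
If a group $\Gamma$ acts on a set containing $x$, then $\Gamma_x$ is the stabiliser of $x$ and $\Gamma\cdot x$ is its orbit.
Graphs may have loops but have no multiple edges, so their automorphisms are permutations of the vertices.

\subsection{Bireversible automata and their groups}

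We follow the conventions of \cite{Francoeur}.

\begin{defn}\label{defn:Automaton}
A \emph{Mealy automaton} $\M=(A,Q,\lambda,\rho)$ consists of a finite alphabet $A$, a finite set of states $Q$ and two maps $\lambda\colon Q\times A\to A$ and $\rho\colon Q\times A\to Q$.
It is \emph{bireversible} if
\begin{enumerate}
\item[(i)] $\lambda(q,\cdot)$ is a permutation of $A$ for each $q\in Q$,
\item[(ii)] $\rho(\cdot,a)$ is a permutation of $Q$ for each $a\in A$,
\item[(iii)] $\delta=(\lambda,\rho)\colon Q\times A\to A\times Q$ is a bijection.
\end{enumerate}
\end{defn}

Each state $q$ defines a map $\lambda_q$ on the rooted tree $A^*$ of words over $A$, which fixes the empty word and satisfies $\lambda_q(aw)=\lambda(q,a)\lambda_{\rho(q,a)}(w)$ for $a\in A$ and $w\in A^*$.
Under condition (i), these maps are automorphisms of the rooted tree, and we write $G_\M$ for the group that they generate.
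A group is \emph{bireversible} if it is isomorphic to $G_\M$ for some bireversible $\M$.

\subsection{Sections}

Let $h$ be an automorphism of the rooted tree $A^*$.
Its \emph{section} at $v\in A^*$ is the automorphism $h|_v$ defined by $h(vw)=h(v)\,h|_v(w)$.
The definition gives
\begin{equation}\label{eq:Sections}
h|_{vw}=(h|_v)|_w,\qquad (fh)|_v=f|_{h(v)}\,h|_v,\qquad h^{-1}|_{h(v)}=(h|_v)^{-1}.
\end{equation}
The following observation is standard.

\begin{lemma}\label{lemma:FewSections}
For each $C$, only finitely many automorphisms of $A^*$ have at most $C$ distinct sections.
\end{lemma}
\begin{proof}
Such an automorphism is the map defined by one state of a Mealy automaton with at most $C$ states: take its sections as states, with $\lambda(f,a)=f(a)$ and $\rho(f,a)=f|_a$.
Up to renaming the states, there are finitely many such automata over $A$.
\end{proof}

Now let $\M$ be bireversible and put $T=\{\lambda_q^{\pm1}\mid q\in Q\}$.
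Let $Y_\M$ be the graph with vertex set $G_\M$ in which the set of neighbours of $h$ is $Th$.
It is connected and locally finite, the distance from $1$ to $h$ is the word length $|h|$ with respect to $T$, and right multiplications are automorphisms of $Y_\M$.
Conditions (ii) and (iii) enter the proof of Theorem \ref{thm:A} only through the next lemma.

\begin{lemma}\label{lemma:SectionsInOrbit}
For each $v\in A^*$, the map $\sigma_v\colon h\mapsto h|_v$ is an automorphism of $Y_\M$ fixing $1$.
\end{lemma}
\begin{proof}
By \eqref{eq:Sections}, it is enough to treat a letter $a\in A$.
Since $\lambda_q|_a=\lambda_{\rho(q,a)}$, condition (ii) shows that $\sigma_a$ maps $\{\lambda_q\mid q\in Q\}$ onto itself.
Moreover, $\lambda_q^{-1}|_a=\lambda_p^{-1}$ whenever $\delta(q,b)=(a,p)$ for some $b\in A$.
With $a$ fixed, every $q$ occurs in such a relation by (i), and every $p$ occurs by (iii).
Hence $\sigma_a(T)=T$ for all $a\in A$, and \eqref{eq:Sections} gives
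\begin{equation}\label{eq:Neighbours}
\sigma_a(Th)=\sigma_{h(a)}(T)\,\sigma_a(h)=T\sigma_a(h)\qquad\text{for all } h\in G_\M.
\end{equation}
As $\sigma_a(1)=1$, induction yields $\sigma_a(T^k)=T^k$ for all $k\geq 0$, where $T^k$ is the set of products of $k$ elements of $T$.
Thus $\sigma_a$ maps each ball about $1$ onto itself.
These balls are finite, so $\sigma_a$ is a permutation of $G_\M$, and by \eqref{eq:Neighbours} it is a graph automorphism.
\end{proof}

\section{Orbit growth and distortion of cyclic subgroups}\label{sec:Distortion}

In this section, we prove Theorem \ref{thm:A}.
We start with the counting argument, which does not involve automata.

\begin{prop}\label{prop:Orbits}
Let $\Gamma$ be the automorphism group of a connected locally finite graph, let $x$ be a vertex and let $t\in\Gamma$.
There exist an integer $s\geq 1$ and a constant $C\geq 1$ such that
\[C^{-1}s^n\leq |\Gamma_x\cdot t^nx|\leq Cs^n\qquad\text{for all } n\geq 0.\]
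\end{prop}
\begin{proof}
Let $\Gamma$ act coordinatewise on finite tuples of vertices.
Since balls are finite, so are the orbits of $\Gamma_x$.
Among all finite tuples $y$ having $x$ as an entry, choose one that minimises
\[r=|\Gamma_y\cdot ty|.\]
Put $y_n=t^ny$ and $V=\Gamma_y$.
Consider the $\Gamma$-invariant directed graph on $\Gamma\cdot y$ whose arcs are $\gamma y_0\to\gamma y_1$ for $\gamma\in\Gamma$.
Each of its vertices has $r$ out-neighbours, and $y_0\to y_1\to y_2\to\cdots$ is a walk (our walks are directed and may repeat vertices).
Let $D_n(u)$ be the set of endpoints of the walks of length $n$ from $u$.
Its size $d_n$ does not depend on $u$.

We first show that
\begin{equation}\label{eq:Transitive}
D_n(y_0)=V\cdot y_n.
\end{equation}
Let $z$ be the concatenation of $y_0,\dots,y_n$, so that $tz$ is the concatenation of $y_1,\dots,y_{n+1}$.
The minimality of $r$ gives $|\Gamma_z\cdot y_{n+1}|=|\Gamma_z\cdot tz|\geq r$.
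Therefore $\Gamma_z$, which fixes $y_0,\dots,y_n$, is transitive on the $r$ out-neighbours of $y_n$.
By induction on $n$, the group $V$ is transitive on the walks of length $n$ from $y_0$, and \eqref{eq:Transitive} follows.

Next, we count the pairs $(u,w)$ with $u\in D_1(y_0)$ and $w\in D_n(u)$.
Each $u$ occurs in $d_n$ pairs.
By \eqref{eq:Transitive}, each $w\in D_{n+1}(y_0)$ occurs in as many pairs as $y_{n+1}$ does.
Thus
\[r\,d_n=|P_n|\,d_{n+1},\qquad\text{where } P_n=\{u\in D_1(y_0)\mid y_{n+1}\in D_n(u)\}.\]
A walk ending at $y_{n+1}$ can be extended to $y_{n+2}$, so $P_n\subseteq P_{n+1}$.
These are non-empty subsets of the finite set $D_1(y_0)$, so they are all equal from some index $k$ on.
With $s=r/|P_k|$, we obtain
\begin{equation}\label{eq:Geometric}
d_n=d_k\,s^{n-k}\qquad\text{for all } n\geq k.
\end{equation}
Since every $d_n$ is an integer, all powers of the reduced denominator of $s$ divide $d_k$.
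Hence $s$ is a positive integer.

It remains to pass from $y$ to $x$.
The vertex $x_n=t^nx$ is an entry of $y_n$, and $c=[\Gamma_x:V]=[\Gamma_{x_n}:\Gamma_{y_n}]$ is finite.
By \eqref{eq:Transitive}, $d_n=[V:V\cap\Gamma_{y_n}]$, so
\[|\Gamma_x\cdot x_n|\leq[\Gamma_x:V\cap\Gamma_{y_n}]=c\,d_n
\quad\text{and}\quad
d_n\leq c\,[V:V\cap\Gamma_{x_n}]\leq c\,|\Gamma_x\cdot x_n|.\]
Together with \eqref{eq:Geometric}, this proves the proposition.
\end{proof}

Applying the proposition to the graph $Y_\M$ gives our main result.

\begin{thm}\label{thm:Undistorted}
Let $\M$ be a bireversible automaton with $m$ states, and let $g\in G_\M$ have infinite order.
Then $|g^n|\geq n/\log_2(2m)$ for all $n\geq 1$.
In particular, all cyclic subgroups of $G_\M$ are undistorted.
\end{thm}
\begin{proof}
Take $s$ and $C$ from Proposition \ref{prop:Orbits} for $\Gamma=\Aut(Y_\M)$, the vertex $x=1$ and the automorphism $t\colon h\mapsto hg$, so that $t^nx=g^n$.
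By Lemma \ref{lemma:SectionsInOrbit}, the orbit $\Gamma_1\cdot g^n$ contains every section of $g^n$.
If $s$ were $1$, every $g^n$ with $n\geq 0$ would have at most $C$ sections, and $g$ would have finite order by Lemma \ref{lemma:FewSections}.
Hence $s\geq 2$.

For any $h\in G_\M$, the orbit $\Gamma_1\cdot h$ lies in the sphere of radius $|h|$ about $1$, which has at most $(2m)^{|h|}$ elements.
Therefore, for all $k,n\geq 1$,
\[2^{kn}\leq C\,|\Gamma_1\cdot g^{kn}|\leq C\,(2m)^{|g^{kn}|}\leq C\,(2m)^{k|g^n|}.\]
Taking $k$-th roots and letting $k\to\infty$ gives $2^n\leq(2m)^{|g^n|}$.
\end{proof}

\section{Commensurators in automorphism groups of Cayley graphs}\label{sec:Commensurators}

In this section, we prove Theorem \ref{thm:B} and Corollary \ref{cor:C}.
Both rely on the following version of the known correspondence between bireversible automata and exact factorisations of groups (compare \cite{GM,BK,Kochloukova}).
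Its hypotheses are symmetric in the two subgroups, and we will use it in both directions.

\begin{lemma}\label{lemma:Factorisation}
Let $H$ and $K$ be subgroups of a group, generated by finite symmetric sets $Q$ and $A$, respectively.
Suppose that $H\cap K=1$ and $QA=AQ$.
Then $N=\bigcap_{k\in K}kHk^{-1}$ is normal in $H$, and $H/N$ is bireversible.
\end{lemma}
\begin{proof}
Since $H\cap K=1$, multiplication is injective on $Q\times A$ and on $A\times Q$.
The equation $qa=\lambda(q,a)\rho(q,a)$ therefore defines an automaton $\M=(A,Q,\lambda,\rho)$ for which $\delta$ is a bijection.
If $\lambda(q,a)=\lambda(q,a')$, then $a^{-1}a'\in H\cap K$, and if $\rho(q,a)=\rho(q',a)$, then $q'q^{-1}\in H\cap K$.
Thus $\M$ is bireversible.

Encode a word $a_1\dots a_n\in A^*$ by the sequence of cosets $(a_1\cdots a_iH)_{0\leq i\leq n}$.
This encoding is injective, again because $H\cap K=1$.
If $\lambda_q(a_1\dots a_n)=b_1\dots b_n$, then $qa_1\cdots a_iH=b_1\cdots b_iH$ for each $i$, so $\lambda_q$ acts on the sequences as left multiplication by $q$.
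Hence $G_\M$ is isomorphic to the permutation group that $H$ induces on these sequences.
As $A$ is symmetric, the cosets that occur are exactly the $kH$ with $k\in K$, so the kernel of this action is $N$.
\end{proof}

From now on, $G$ is a group with a finite symmetric generating set $A$, and $X$ is its Cayley graph, in which the set of neighbours of $g$ is $gA$.
We identify $G$ with the group of left multiplications in $\Aut(X)$ and write $\Aut_1(X)$ for the stabiliser of the vertex $1$.
The commensurator $\Comm_{\Aut(X)}(G)$ is the group of all $f\in\Aut(X)$ for which $G\cap fGf^{-1}$ has finite index in $G$ and in $fGf^{-1}$, and $\CG$ is its intersection with $\Aut_1(X)$.
Since $G$ is simply transitive on the vertices, each coset $fG$ contains exactly one element of $\Aut_1(X)$.
In particular,
\begin{equation}\label{eq:Product}
\CG\cap G=1\qquad\text{and}\qquad\Comm_{\Aut(X)}(G)=\CG\,G.
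\end{equation}

The next lemma supplies the sets to which Lemma \ref{lemma:Factorisation} will be applied.

\begin{lemma}\label{lemma:Saturation}
Each finite subset $F\subseteq\CG$ lies in a finite symmetric subset $Q\subseteq\CG$ with $QA=AQ$.
\end{lemma}
\begin{proof}
We may assume that $F$ is symmetric.
Then $Q=GFG\cap\Aut_1(X)$ is a symmetric subset of $\CG$ containing $F$, and $QG=GFG$.
It is finite because, for $f\in F$, the double coset $GfG$ is a union of $[G:G\cap fGf^{-1}]<\infty$ left cosets of $G$.
Given $a\in A$ and $q\in Q$, write $aq=q'g$ with $q'\in Q$ and $g\in G$.
Evaluating at the vertex $1$ gives $a=q'(g)$.
As $q'$ fixes $1$, the vertex $g$ is a neighbour of $1$, that is, $g\in A$.
Thus $AQ\subseteq QA$, and taking inverses gives the other inclusion.
\end{proof}

We also need a finiteness statement.

\begin{lemma}\label{lemma:Finite}
If $K\leq G$ has finite index, then $E_K=\{f\in\Aut_1(X)\mid fKf^{-1}\leq G\}$ is finite.
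\end{lemma}
\begin{proof}
Choose a finite set $B\subseteq G$ containing generators of $K$ and representatives of all cosets $Kg$.
For $f\in E_K$ and $k\in K$, the automorphism $fkf^{-1}$ is the left multiplication sending $1$ to $f(k)$.
Hence $f(kg)=f(k)f(g)$ for all $g\in G$.
It follows that $f$ is a homomorphism on $K$ and that $f$ is determined by its restriction to $B$.
There are finitely many possible restrictions, since $f$ preserves the distance to $1$.
\end{proof}

We can now prove the two results on commensurators.

\begin{thm}\label{thm:Quotients}
Suppose that $\CG$ is not locally finite, and let $D_G$ be the largest subgroup of $G$ normalised by $\Comm_{\Aut(X)}(G)$.
Then $G$ has normal subgroups $N_1\geq N_2\geq\cdots$ with intersection $D_G$ such that every $G/N_i$ is infinite and bireversible.
\end{thm}
\begin{proof}
Each $f\in\CG$ belongs to $E_K$ for $K=G\cap f^{-1}Gf$, and $G$ has countably many subgroups of finite index.
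By Lemma \ref{lemma:Finite}, $\CG$ is countable.
Lemma \ref{lemma:Saturation} then allows us to exhaust it by finite symmetric sets $Q_1\subseteq Q_2\subseteq\cdots$ with $Q_iA=AQ_i$, and by hypothesis we may take $\langle Q_1\rangle$ infinite.
Put
\[H_i=\langle Q_i\rangle\qquad\text{and}\qquad N_i=\bigcap_{h\in H_i}hGh^{-1}.\]
The $N_i$ decrease.
By Lemma \ref{lemma:Factorisation}, applied with $(G,H_i)$ in place of $(H,K)$, each $N_i$ is normal in $G$ and $G/N_i$ is bireversible.
The infinite group $H_i$ normalises $N_i$, so $N_i$ has infinite index in $G$ by Lemma \ref{lemma:Finite}.
Finally, by \eqref{eq:Product}, $\bigcap_iN_i$ is the intersection of all conjugates of $G$ in $\Comm_{\Aut(X)}(G)$, which is $D_G$.
\end{proof}

\begin{cor}\label{cor:Commensurator}
The group $\CG$ has no distorted cyclic subgroup.
\end{cor}
\begin{proof}
Let $F\subseteq\CG$ be finite and let $f\in\langle F\rangle$.
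Take $Q\supseteq F$ as in Lemma \ref{lemma:Saturation} and put $H=\langle Q\rangle$.
The group $\bigcap_{g\in G}gHg^{-1}$ fixes every vertex of $X$ and is therefore trivial, so $H$ is bireversible by Lemma \ref{lemma:Factorisation}.
By Theorem \ref{thm:Undistorted}, $\langle f\rangle$ is undistorted in $H$.
Word length with respect to $F$ is at least word length with respect to $Q$, so $\langle f\rangle$ is undistorted in $\langle F\rangle$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AE}
D.~Amato and D.~M. Evans.
Infinite primitive and distance transitive directed graphs of finite out-valency.
\emph{J. Combin. Theory Ser. B}, 114:33--50, 2015.

\bibitem{BK}
I.~Bondarenko and B.~Kivva.
Automaton groups and complete square complexes.
\emph{Groups Geom. Dyn.}, 16, 2022. arXiv:1707.00215.

\bibitem{BT}
T.~P. Bywaters and S.~Tornier.
Willis theory via graphs.
arXiv:1711.09610.

\bibitem{Francoeur}
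D.~Francoeur.
On bireversible automata and commensurators of groups in automorphisms of their Cayley graphs.
arXiv:2507.09784, 2025.

\bibitem{FM}
D.~Francoeur and I.~Mitrofanov.
On the existence of free subsemigroups in reversible automata semigroups.
\emph{Groups Geom. Dyn.}, 15(3):1103--1132, 2021.

\bibitem{GM}
Y.~Glasner and S.~Mozes.
Automata and square complexes.
\emph{Geom. Dedicata}, 111:43--64, 2005.

\bibitem{Klimann}
I.~Klimann.
To infinity and beyond.
In \emph{45th International Colloquium on Automata, Languages, and Programming}, volume 107 of LIPIcs, 2018. arXiv:1708.06173.

\bibitem{Kochloukova}
D.~H. Kochloukova.
Exact factorizations of groups.
arXiv:2612.25561, 2026.

\bibitem{MNS}
O.~Macedo\'{n}ska, V.~Nekrashevych and V.~Sushchansky.
Commensurators of groups and reversible automata.
\emph{Dopov. Nats. Akad. Nauk Ukr.}, (12):36--39, 2000.

\bibitem{Moller}
R.~G. M\"{o}ller.
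Structure theory of totally disconnected locally compact groups via graphs and permutations.
\emph{Canad. J. Math.}, 54:795--827, 2002.

\bibitem{Willis}
G.~A. Willis.
The structure of totally disconnected, locally compact groups.
\emph{Math. Ann.}, 300:341--363, 1994.

\end{thebibliography}

\end{document}
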